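\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ord{\operatorname{ord}}
\def\dist{\operatorname{dist}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}

\begin{document}
\title[Integral torsion points and class numbers]{Integral torsion
points on tori and real cyclotomic class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any failure of Ih's conjecture among the torsion points of prime
order on an algebraic torus is shown to force the class numbers of
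the corresponding real cyclotomic fields to grow faster than every
power of the conductor. The divisor is not assumed to be atoral.
\end{abstract}

\maketitle

\section{Statement of the main result}\label{intro}

Let $P\in\bar\Q[X_1^{\pm1},\dots,X_d^{\pm1}]$ be a non-zero Laurent
polynomial, and consider the divisor
\begin{equation}\label{divisor}
P(X_1,\dots,X_d)=0
\end{equation}
on the torus $\Gm^d$. Call $P$ {\it non-torsion} if some irreducible
component of~\eqref{divisor} is not a torsion coset, that is, not a
translate of a subtorus by a point of finite order. For a finite set
$S$ of rational primes, an {\it $S$-unit} will mean a non-zero
algebraic number which is a unit at every finite place not lying
over~$S$. Write $h_p^+$ for the class number of $\Q(\cos(2\pi/p))$.
Our object is the following theorem.

\begin{theorem}\label{main}
Let $P$ be non-torsion and let $S$ be a finite set of primes. There
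are positive constants $B$ and $\kappa$, depending only on $P$
and~$S$, with the following property. If $\omega\in\Gm^d(\bar\Q)$ has
prime order~$p$ and strictness greater than~$B$, and if $P(\omega)$
is an $S$-unit, then
$$h_p^+>\exp\left((\log p)^{1+\kappa}\right).$$
\end{theorem}

Strictness measures how far a point is from satisfying a short
multiplicative relation.

\begin{definition}
The {\it strictness} $\delta(\omega)$ of a torsion point
$\omega=(\omega_1,\dots,\omega_d)$ is the least value of
$\max_i|\lambda_i|$ over the non-zero $\lambda\in\Z^d$ for which
$\omega^\lambda=\omega_1^{\lambda_1}\cdots\omega_d^{\lambda_d}$
equals~$1$.
\end{definition}

Neither the condition on $P$ nor that on $\omega$ is superfluous if
one wants unit values to be exceptional. The polynomial $1+X$ takes a
unit value at every root of unity of odd prime order. The polynomial
\begin{equation}\label{fiveterm}
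1+X+X^{-1}+Y+Y^{-1}
\end{equation}
is non-torsion, but on the subgroup $Y=X^2$ it becomes
$X^{-2}(X^5-1)/(X-1)$, so it takes a unit value at each point of
prime order $p\ne5$ in that subgroup.

The points of strictness at most $B$ lie in finitely many proper
algebraic subgroups. Ih's conjecture for tori (see~\cite{bir, dh,
gi}) predicts that, when $P$ is non-torsion, the torsion points at
which $P$ is an $S$-unit are never Zariski dense.
Theorem~\ref{main} reduces the prime order case to a statement in
which neither $P$, $S$ nor $d$ appears.

\begin{corollary}\label{cor}
Let $\mathcal P$ be a set of primes on which $h_p^+$ is bounded by a
fixed power of~$p$. For every non-torsion $P$ and every finite $S$,
the torsion points with order in $\mathcal P$ at which $P$ is an
$S$-unit lie in finitely many proper algebraic subgroups of~$\Gm^d$.
\end{corollary}

This falls short of Ih's conjecture in two ways. Composite orders are
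not treated. Moreover, although Theorem~\ref{main} is unconditional,
nobody has proved that $\mathcal P$ may be taken to be the set of all
primes: the class number formula gives only $\log h_p^+\ll p\log p$.
A polynomial bound is, however, consistent with the Cohen--Lenstra
heuristics and with the computations in~\cite{schoof}.

Section~\ref{context} recalls what was known before and explains how
class numbers enter. The details are given in
Sections~\ref{local}--\ref{cyclo}.

\section{Unit values at roots of unity}\label{context}

The question whether $\alpha-\zeta$ can be a unit, for a fixed
$\alpha$ and a root of unity $\zeta$ of large order~$n$, lies behind
the existence of primitive divisors of $\alpha^n-1$. For rational
$\alpha$ it was answered by Zsigmondy~\cite{zs}, by estimating the
norm. When $\alpha$ has a conjugate on the unit circle, one factor of
the norm may be very small, and Schinzel~\cite{schinzel} controlled
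this factor with Baker's theory of linear forms in logarithms. Baker,
Ih and Rumely~\cite{bir} proved that only finitely many torsion
points of $\Gm$, or of an elliptic curve, are $S$-integral relative
to a non-torsion point. Their paper records Ih's conjecture for
divisors on abelian varieties. A semi-abelian formulation appears
in~\cite{gi}, and a function field analogue is proved in~\cite{djls}.

\subsection{Several variables}
For $d\ge2$ no substitute for Baker's inequality is known. A non-zero
value of $P$ at a point of order $n$ exceeds $e^{-Cn}$ in modulus, by
taking the norm, and it is an old problem to do substantially better
(see~\cite{myerson}). A single conjugate of that size is enough to
cancel the contribution of all the others.

Dimitrov and Habegger~\cite{dh} overcame this when $P$ and its
conjugates are {\it essentially atoral}. This means that the zeros on
the compact torus $|X_1|=\dots=|X_d|=1$ lie in a finite union of
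proper torsion cosets and subvarieties of codimension at least two.
They proved the conjecture for such $P$ in the case of units, and
Schefer~\cite{schefer} passed to $S$-units. For arbitrary $P$,
Habegger~\cite{hab} showed that only $O(T^\varepsilon)$ primes
$p\le T$ admit a non-zero value smaller than a suitable negative
power of~$p$. Polylogarithmic exceptional sets, and a conditional
lower bound, for sums of roots of unity are given by
Cheng~\cite{cheng}. Vojta's conjecture, of which a proof has been
announced~\cite{oai}, concerns points of bounded degree, and we see
no way to apply it here.

\begin{example}
The polynomial~\eqref{fiveterm} vanishes on the real curve
$2\cos\theta_1+2\cos\theta_2=-1$ and is not essentially atoral. Thus
the results of~\cite{dh, schefer} do not apply to the numbers
$1+2\cos(2\pi a/p)+2\cos(2\pi b/p)$.
\end{example}

\subsection{Comparison with earlier methods}
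The works just mentioned aim to show that very small conjugates do
not occur. We allow them to occur, and show instead that the
resulting pattern of absolute values cannot belong to a {\it
cyclotomic unit}. Put $e(s)=e^{2\pi is}$ and $\zeta=e(1/p)$, and let
$\sigma_x$ be the automorphism $\zeta\mapsto\zeta^x$ of $\Q(\zeta)$,
for $x\in\F_p^*$. The cyclotomic units are the numbers
\begin{equation}\label{cycunit}
\eta=\pm\zeta^j\prod_{a\in\F_p^*}(1-\zeta^a)^{m_a},\qquad
m_a\in\Z,\quad\sum_am_a=0.
\end{equation}
By a theorem of Kummer they form a subgroup of index $h_p^+$ in
$\Z[\zeta]^*$; see~\cite[Proposition~1.5 and Theorem~8.2]{wash}. For
these units we obtain a statement with no reference to class numbers.

\begin{theorem}\label{nopower}
Let $P$ be non-torsion with coefficients in $\Z$. There are positive
constants $B$ and $\kappa$ such that, if $\omega$ has prime order $p$
and $\delta(\omega)>B$, then $P(\omega)^n$ is not a cyclotomic unit
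for any integer $n$ with $1\le n\le(\log p)^\kappa$.
\end{theorem}

\subsection{Plan of the proof}
By a {\it $t$-cube} in $\F_p$ we mean a set
$$\{x_0+\epsilon_1s_1+\dots+\epsilon_ts_t:\epsilon_i\in\{0,1\}\}$$
whose {\it sides} $s_1,\dots,s_t$ are non-zero. The $2^t$ vertices
need not be distinct. For a function $F$ on $\F_p^*$, write
$\|F\|_q=(\sum_x|F(x)|^q)^{1/q}$. Both theorems rest on the next one.

\begin{theorem}\label{nospike}
Let $t\ge1$ and $\gamma=2^{-t}$. There is a constant
$\kappa_0\in(0,1)$, depending only on~$t$, such that the following
holds for all primes $p$ that are large in terms of~$t$. Put
$M=(\log p)^{\kappa_0}$. No cyclotomic unit $\eta$ of $\Q(\zeta)$
satisfies
$$\log|\sigma_x\eta|=r(x)-p\,w(x)\qquad(x\in\F_p^*)$$
with real functions $r$ and $w$ such that
\begin{enumerate}
\item[(a)] $|r(x)|\le(\log p)^2$ for all $x$;
\item[(b)] $w$ is supported on a union of at most $M$ sets, none of
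which contains a $t$-cube; and
\item[(c)] $\|w\|_1\le M$ and $\|w\|_2\ge p^{-1/2+\gamma/3}$.
\end{enumerate}
\end{theorem}

Section~\ref{local} turns an $S$-unit $P(\omega)$ into a unit with
properties (a)--(c). In Section~\ref{classno} we observe that a great
many products of its conjugates and their inverses share these
properties, so that Theorem~\ref{nospike} yields a great many cosets
of the cyclotomic units. The use of short relations in the group ring
to bound a class group from below follows Amoroso and
Dvornicich~\cite{ad}, who worked with CM fields.

Theorem~\ref{nospike} is proved in Section~\ref{cyclo}. The exponents
in~\eqref{cycunit} can be recovered from the numbers
$\log|\sigma_x\eta|$ by dividing by the values $L(1,\chi)$ and taking
an additive Fourier transform. Properties (a)--(c) make the result
too evenly spread to be integer valued. This is in the spirit of the
work of Green and Konyagin~\cite{gk} on the Littlewood problem modulo
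a prime. Siegel's theorem is used, so the constant $B$ is not
effective.

\section{Local estimates}\label{local}

First we reduce to rational coefficients. Let $K$ be a Galois number
field containing the coefficients of~$P$. If $p$ is unramified in
$K$, then every automorphism $\tau$ of $K$ extends to one of
$K(\zeta)$ fixing $\zeta$. Hence $\prod_\tau P^\tau$ takes an
$S$-unit value at $\omega$ whenever $P$ does. This product is
non-torsion and has rational coefficients. After scaling it and
enlarging $S$, we may suppose that
$$P=\sum_{i=1}^{t+1}b_iX^{\lambda_i},\qquad t\ge1,$$
where the $\lambda_i\in\Z^d$ are distinct and the $b_i$ are non-zero
integers with no common factor. Let $\mathfrak m$ be the mean of
$\log|P|$ over the compact torus. For a non-zero integer Laurent
polynomial this mean is non-negative, and it vanishes only if the
divisor is a union of torsion cosets~\cite{boyd}. So $\mathfrak m>0$.

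\textbf{Convention: in Sections~\ref{local} and~\ref{classno}, the
point $\omega$ has prime order $p$, the number $u=P(\omega)$ is an
$S$-unit, and $\delta(\omega)$ is large in terms of $P$ and $S$.
Implied constants depend only on $P$ and $S$.}

Since $\delta(\omega)\le p$, the prime $p$ is large too, and in
particular $p\notin S$. Put $\gamma=2^{-t}$. We have
$\omega^{\lambda_i}=\zeta^{n_i}$ with distinct $n_i\in\F_p$, and we
set
$$f(x)=P(\omega^x)=\sum_{i=1}^{t+1}b_i\zeta^{n_ix},$$
so that $f(x)=\sigma_xu$ for $x\ne0$.

\subsection{Cubes}
The first lemma is a form of Szemer\'edi's cube lemma~\cite{sz}.

\begin{lemma}\label{cube}
Let $A\subseteq\F_p$ be non-empty and let $N\ge|A-A|$. Let
$R_1,\dots,R_t$ be subsets of $\F_p$, each containing $0$ and of size
at most $\rho N$. If $A$ contains no $t$-cube with $s_i\notin R_i$
for every~$i$, then $|A|\le2\rho^\gamma N$.
\end{lemma}

\begin{proof}
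Suppose $A'\subseteq A$ has $2\alpha N$ elements, with
$\alpha\ge\rho$. The sum of $|A'\cap(A'-s)|$ over all $s$ is
$4\alpha^2N^2$. At most $N$ terms are non-zero, and those with
$s\in R_i$ contribute at most $2\rho\alpha N^2\le2\alpha^2N^2$. Hence
$|A'\cap(A'-s)|\ge2\alpha^2N$ for some $s\notin R_i$.

Now let $|A|=2\alpha N$, so that $\alpha\le1/2$. If
$\alpha>\rho^\gamma$ then $\alpha^{2^i}>\rho$ for all $i\le t$, so
the step can be performed $t$ times, with $R_1,\dots,R_t$ in turn.
The final set is non-empty, and any of its elements is the base point
of a forbidden cube.
\end{proof}

In particular, a subset of $\F_p$ with no $t$-cube has at most
$2p^{1-\gamma}$ elements.

The operator $T_i$ sending $F(x)$ to $F(x+s_i)-\zeta^{n_is_i}F(x)$
kills the $i$th term of~$f$. Therefore
\begin{equation}\label{isolate}
(T_1\cdots T_tf)(x_0)=b_{t+1}\zeta^{n_{t+1}x_0}
\prod_{i=1}^t\left(\zeta^{n_{t+1}s_i}-\zeta^{n_is_i}\right).
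\end{equation}
The left side is the sum of the values of $f$ at the $2^t$ vertices
of a cube, each multiplied by a root of unity.

\begin{lemma}\label{small}
The set where $|f(x)|<p^{-t}$ contains no $t$-cube. For
$1/p\le y\le1$, the set where $|f(x)|<y^t$ has at most $4y^\gamma p$
elements.
\end{lemma}

\begin{proof}
As $|e(s)-1|\ge4\dist(s,\Z)$, equation~\eqref{isolate} shows that
every $t$-cube has a vertex at which
$$|f|\ge\prod_{i=1}^t2\dist\left((n_{t+1}-n_i)s_i/p,\Z\right).$$
Each factor is at least $2/p$, which gives the first assertion. For
the second, let $R_i$ be the set of $s_i$ for which the $i$th factor
is less than~$y$. Then $|R_i|\le yp+1\le2yp$, and Lemma~\ref{cube}
applies with $N=p$ and $\rho=2y$.
\end{proof}

\begin{lemma}\label{norm}
We have $0\le\sum_{x\ne0}\log|f(x)|\ll p^{1-\gamma}$.
\end{lemma}

\begin{proof}
The norm $\prod_{x\ne0}f(x)$ of $u$ is a non-zero integer composed of
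primes in~$S$. Fix $\ell\in S$ and embed $\Q(\zeta)$ in
$\bar\Q_\ell$. Renumber the terms of $P$ so that $\ell\nmid b_{t+1}$.
The right side of~\eqref{isolate} is then an $\ell$-adic unit. So the
set where $\ord_\ell f(x)>0$ contains no $t$-cube, and has at most
$2p^{1-\gamma}$ elements. Tate and Voloch~\cite{tv} proved that the
non-zero values of a fixed linear form at roots of unity are bounded
away from zero $\ell$-adically. Hence $\ord_\ell f(x)\ll1$ for all
$x\ne0$, and the lemma follows.
\end{proof}

\subsection{The small conjugates}
To remove the primes of $S$, we shall need to know that the small
conjugates contain no long geometric progression.

\begin{lemma}\label{geom}
There are constants $J\ge1$ and $E\ge t$ with the following property.
For each $\ell\in S$ and $x\in\F_p^*$ there is an integer $j$, with
$0\le j\le J$, such that $|f(n\ell^jx)|\ge p^{-E}$ for every positive
divisor $n$ of the product of the primes in~$S$.
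\end{lemma}

\begin{proof}
Let $Q(X)=\prod_nP(X^n)$, the product being over these divisors, and
let $Z\subset\Gm^d$ be the set of common zeros of the $Q(X^{\ell^j})$
for $j\ge0$. Finitely many of these equations, say those with
$j\le J$, define~$Z$. The $\ell$th power map $[\ell]$ is finite and
sends $Z$ into itself, so the closed sets $[\ell^i]Z$ decrease and
stabilise at a set $Z'$ with $[\ell]Z'=Z'$. Then $[\ell]$ permutes
the irreducible components of~$Z'$. An irreducible subvariety of
$\Gm^d$ which is stable under $[k]$, for some $k\ge2$, is a torsion
coset~\cite[Lemme~10]{hindry}. Since $Q\ne0$, it follows that $Z'$,
and hence $Z$, lies in finitely many proper algebraic subgroups.

By the Nullstellensatz, some product $\prod_i(X^{\mu_i}-1)$, with all
$\mu_i\ne0$, belongs to the ideal generated by the $Q(X^{\ell^j})$
with $j\le J$. Evaluate this relation at $\omega^x$. Each factor has
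modulus at least $1/p$, because $\delta(\omega^x)=\delta(\omega)$ is
large. So $|Q(\omega^{\ell^jx})|\ge p^{-O(1)}$ for some $j\le J$. As
$f$ is bounded above, each factor of $Q$ satisfies a bound of the
same shape.
\end{proof}

With this value of $E$, let $\Acal$ be the set of $x\in\F_p^*$ with
$|f(x)|<p^{-E}$. It contains no $t$-cube, by Lemma~\ref{small}, and
neither does any dilate $s\Acal$ with $s\ne0$. For $x\in\F_p^*$ write
$$\log|f(x)|=g(x)-p\,\nu(x),\qquad g(x)=\max\{\log|f(x)|,-E\log p\}.$$
Thus $g(x)\ll\log p$, while $\nu$ is non-negative and supported
on~$\Acal$.

\begin{lemma}\label{mass}
We have $\mathfrak m/2\le\|\nu\|_1\ll1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{norm}, $p\|\nu\|_1=\sum_{x\ne0}g(x)+O(p^{1-\gamma})$.
The upper bound follows because $g$ is bounded above. For the lower
bound, fix $y\in(0,1)$ with $4ty^\gamma/\gamma<\mathfrak m/4$, and
put $g_y(x)=\log\max\{|f(x)|,y^t\}$. Lemma~\ref{small} gives
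\begin{align*}
\sum_{x\ne0}(g_y(x)-g(x))
&=\int_{t\log(1/y)}^{E\log p}\#\{x\ne0:|f(x)|<e^{-s}\}\,ds\\
&\le\frac{4t}{\gamma}y^\gamma p+4Ep^{1-\gamma}\log p.
\end{align*}
By Weyl's criterion, the subgroup generated by $\omega$ becomes
equidistributed in the compact torus as $\delta(\omega)\to\infty$.
The function $\log\max\{|P|,y^t\}$ is continuous there, with mean at
least~$\mathfrak m$. So $\sum_{x\ne0}g_y(x)\ge7\mathfrak mp/8$, which
suffices.
\end{proof}

\begin{lemma}\label{unit}
There is a unit $v$ of $\Z[\zeta]$ with
$$\log|\sigma_xv|=g'(x)-p\,\nu'(x)\qquad(x\in\F_p^*),$$
where $g'(x)\ll\log p$, the function $\nu'$ is supported on at most
$2^{|S|}$ dilates of $\Acal$, and
$$\|\nu'\|_1\ll1,\qquad\|\nu'\|_2\gg p^{-1/2+\gamma/2}.$$
When $S$ is empty we may take $v=u$.
\end{lemma}

\begin{proof}
For $\ell\in S$, the automorphism $\sigma_\ell$ fixes every prime
ideal above~$\ell$. Applying $\prod_{\ell\in S}(\sigma_\ell-1)$ to
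$u$ therefore gives a unit~$v$. The functions $g'$ and $\nu'$ are
obtained from $g$ and $\nu$ by replacing $F(x)$ with
$F(\ell x)-F(x)$, once for each $\ell\in S$. Only the lower bound
needs proof.

Let $F$ be the function derived from $\nu$ at some stage, and let
$F^+(x)=F(\ell x)-F(x)$ be the next. If $F(x)\ne0$ then $nx\in\Acal$
for one of the divisors $n$ in Lemma~\ref{geom}. By that lemma, for
each $x$ there is a $j\le J$ with $F(\ell^jx)=0$. Hence
$|F(x)|\le\sum_{0\le i<J}|F^+(\ell^ix)|$, and
$\|F\|_1\le J\|F^+\|_1$. Now Lemma~\ref{mass} gives $\|\nu'\|_1\gg1$.
The support of $\nu'$ has $O(p^{1-\gamma})$ elements, so the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{The proof that $h_p^+$ is large}\label{classno}

Here we deduce Theorems~\ref{main} and~\ref{nopower} from
Theorem~\ref{nospike}, taking $\kappa=\kappa_0/3$.

\subsection{Proof of Theorem~\ref{main}}
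Let $\Bcal$ be the set of $s\in\F_p^*$ such that
$$\Big|\sum_x\nu'(x)\nu'(sx)\Big|>p^{-\gamma/4}\|\nu'\|_2^2.$$
Summed over all $s$, the left side is at most $\|\nu'\|_1^2$. So
$|\Bcal|\ll p^{1-3\gamma/4}$ by Lemma~\ref{unit}. The set $\Bcal$
contains $1$ and is closed under inversion. Choose a maximal subset
$T$ of $\F_p^*$ in which no quotient of distinct elements lies
in~$\Bcal$. Then $T\Bcal=\F_p^*$, whence $|T|\ge p^{\gamma/2}$.

Put $n=\lfloor(\log p)^{\kappa_0/2}\rfloor$, and attach to each
$n$-element subset $I$ of $T$ the unit $v_I=\prod_{s\in I}\sigma_sv$.
If $I\ne I'$ then
$$v_I/v_{I'}=\prod_{s\in U}(\sigma_sv)^{\epsilon_s},$$
where $U\subseteq T$, $2\le|U|\le2n$ and $\epsilon_s=\pm1$. The
logarithms of the moduli of its conjugates are $r(x)-p\,w(x)$, with
$$r(x)=\sum_{s\in U}\epsilon_sg'(sx),\qquad
w(x)=\sum_{s\in U}\epsilon_s\nu'(sx).$$
We have $r(x)\ll n\log p$ and $\|w\|_1\ll n$, and $w$ is supported on
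$O(n)$ dilates of~$\Acal$. By the choice of $T$,
$$\|w\|_2^2\ge\left(|U|-|U|^2p^{-\gamma/4}\right)\|\nu'\|_2^2
\ge\|\nu'\|_2^2\gg p^{-1+\gamma}.$$
Conditions (a)--(c) of Theorem~\ref{nospike} therefore hold, and
$v_I/v_{I'}$ is not a cyclotomic unit. By Kummer's theorem,
$$h_p^+\ge\binom{|T|}{n}\ge\left(\frac{p^{\gamma/2}}{n}\right)^n
\ge p^{\gamma n/3}>\exp\left((\log p)^{1+\kappa}\right),$$
as required.\hfill\qed

\subsection{Proof of Theorem~\ref{nopower}}
If $P(\omega)^n$ is a cyclotomic unit then $u=P(\omega)$ is a unit,
and the coefficients of $P$ have no common factor. So
Section~\ref{local} applies to $P$ itself, with $S$ empty and $v=u$.
The functions $r=ng'$ and $w=n\nu'$ satisfy (a)--(c), contradicting
Theorem~\ref{nospike}.\hfill\qed

\section{Cyclotomic units with small conjugates}\label{cyclo}

It remains to prove Theorem~\ref{nospike}. From now on, implied
constants depend only on $t$, and on $\varepsilon$ where it appears.
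Functions $F$ on $\F_p^*$ are extended by $F(0)=0$, and we put
$$F^\vee(a)=\sum_xF(x)e(ax/p).$$
For functions $\psi$ and $z$ of $a\in\F_p$ we use the averages
$$\|\psi\|_{L^q}=\Big(\frac1p\sum_a|\psi(a)|^q\Big)^{1/q},\qquad
\langle z,\psi\rangle=\frac1p\sum_az(a)\overline{\psi(a)}.$$
Thus $\|F^\vee\|_{L^2}=\|F\|_2$. For $p\nmid j$, the transform of
$x\mapsto F(jx)$ is $a\mapsto F^\vee(a/j)$, the division being
in~$\F_p$.

\subsection{Fourth moments}
The {\it energy} $\Ecal(A)$ of a finite subset $A$ of an abelian
group is the number of solutions of $x_1+x_2=x_3+x_4$ in~$A$. The
Balog--Szemer\'edi--Gowers theorem (\cite{gowers}, or
\cite[Section~2.5]{taovu}) provides an absolute constant $C\ge1$ such
that, if $\Ecal(A)=|A|^3/K$, then some $A'\subseteq A$ satisfies
$$|A'|\ge|A|/(CK^C)\quad\mbox{and}\quad|A'-A'|\le CK^C|A|.$$
Put $\beta=\gamma/(8C)$.

\begin{lemma}\label{fourth}
If the support of $F$ contains no $t$-cube, then
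$$\|F^\vee\|_{L^4}\ll\|F\|_1^{1/2-\beta}\|F\|_2^{1/2+\beta}.$$
\end{lemma}

\begin{proof}
Let $A$ be a non-empty set with no $t$-cube, and take $K$ and $A'$ as
above. Apply Lemma~\ref{cube} to $A'$, with $N=|A'-A'|$, $R_i=\{0\}$
and $\rho=1/N$. This gives $|A'|\le2N^{1-\gamma}$, and so
$|A|^\gamma\le2C^2K^{2C}$. Hence $\Ecal(A)\ll|A|^{3-4\beta}$.

List the support of $F$ in decreasing order of $|F|$, and let $F_i$
be the restriction of $F$ to positions $2^i,\dots,2^{i+1}-1$. Then
$|F_i|$ is at most $2^{-i}\|F\|_1$ and at most $2^{-i/2}\|F\|_2$, so
$$\max|F_i|\le2^{-i(3/4-\beta/2)}\|F\|_1^{1/2-\beta}\|F\|_2^{1/2+\beta}.$$
Also $\|F_i^\vee\|_{L^4}^4$ is at most $\max|F_i|^4$ times the energy
of the support of~$F_i$. Therefore
$\|F_i^\vee\|_{L^4}\ll2^{-i\beta/2}\|F\|_1^{1/2-\beta}\|F\|_2^{1/2+\beta}$,
and we sum over $i\ge0$.
\end{proof}

Set $\kappa_0=\beta/80$, and suppose that $\eta$, $r$ and $w$ satisfy
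the conditions in Theorem~\ref{nospike}, with $p$ large. Write
$W=2w$. The next lemma is the only place where integrality is used.

\begin{lemma}\label{correl}
If $|F(x)|\le2|W(x)|$ for all $x$, and $z:\F_p\to\Z$, then
$$|\langle z,F^\vee\rangle|\ll M^2\|F\|_2^{1/2+\beta}\|z\|_{L^2}^{3/2}.$$
\end{lemma}

\begin{proof}
Split $F$ into at most $M$ pieces with disjoint supports, none
containing a $t$-cube. Since $\|F\|_1\le4M$, Lemma~\ref{fourth} gives
$\|F^\vee\|_{L^4}\ll M^2\|F\|_2^{1/2+\beta}$. An integer satisfies
$|z|^{4/3}\le|z|^2$, so $\|z\|_{L^{4/3}}\le\|z\|_{L^2}^{3/2}$. Now
apply H\"older's inequality.
\end{proof}

\subsection{Recovering the exponents}
With $\eta$ written as in~\eqref{cycunit}, define $c:\F_p\to\Z$ by
$c(0)=0$ and $c(a)=m_a+m_{-a}$ for $a\ne0$. Then $c=\hat c^\vee$,
where
$$\hat c(x)=\frac2p\sum_{a\ne0}m_a\cos(2\pi ax/p).$$
Both $\hat c(0)$ and $\sum_x\hat c(x)=c(0)$ vanish, so $\hat c$ is a
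linear combination of the non-principal characters $\chi$ modulo~$p$.
On such combinations define
$$\Lambda F(x)=\sum_{j\ge1}\frac{F(jx)}{j},\quad\mbox{so that}\quad
\Lambda\chi=L(1,\chi)\chi.$$
The expansion $\log|1-e(s)|=-\sum_{j\ge1}\cos(2\pi js)/j$, valid for
$s\notin\Z$, shows that $\log|\sigma_x\eta|=-\frac p2\Lambda\hat c(x)$.
In other words,
\begin{equation}\label{basic}
\Lambda\hat c=W+W_1,\qquad W_1=-2r/p,\qquad
\|W_1\|_2\le2p^{-1/2}(\log p)^2.
\end{equation}
We shall use the P\'olya--Vinogradov inequality and Siegel's bound
\begin{equation}\label{siegel}
|L(1,\chi)|\gg p^{-\varepsilon},
\end{equation}
which holds for every non-principal $\chi$ modulo $p$ and every
$\varepsilon>0$; see~\cite[Chapters~9 and~11]{mv}.

\begin{lemma}\label{notsparse}
We have $\|c\|_{L^2}\ge2p^{-1/100}$.
\end{lemma}

\begin{proof}
Since $\sum_{j=1}^{p-1}\hat c(jx)=0$, grouping the terms in blocks of
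$p$ gives
$$\Lambda\hat c(x)=\sum_{j=1}^{p-1}k_j\hat c(jx),\qquad
k_j=\sum_{i\ge0}\left(\frac1{j+ip}-\frac1{p+ip}\right),$$
and $0\le k_j\le1/j$. Put $R=\|W\|_2$. By (c) and~\eqref{basic} we
have $\|W_1\|_2\le R/2$, so $R/2\le\|\Lambda\hat c\|_2\le3R/2$.
Together with~\eqref{siegel}, this yields
$$R/\log p\ll\|c\|_{L^2}\ll p^\varepsilon R.$$
Take the inner product of~\eqref{basic} with $W$, and apply
Lemma~\ref{correl} to each of the functions $a\mapsto c(a/j)$:
$$\frac{R^2}2\le\sum_{j=1}^{p-1}k_j|\langle c(\cdot/j),W^\vee\rangle|
\ll(\log p)M^2R^{1/2+\beta}(p^\varepsilon R)^{3/2}.$$
Hence $R^\beta\gg p^{-2\varepsilon}$. The choice
$\varepsilon=\beta/400$ gives $R\gg p^{-1/200}$, and the lemma
follows.
\end{proof}

To go further we must avoid the loss of $p^\varepsilon$, and this is
done by truncating $\Lambda$ and its inverse. With $\mu$ the M\"obius
function, put
$$\Lambda_YF(x)=\sum_{j\le Y}\frac{F(jx)}j,\qquad
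V_YF(x)=\sum_{j\le Y}\frac{\mu(j)F(jx)}j.$$

\begin{lemma}\label{trunc}
For $1\le Y\le p^{1/5}$ we have
$$\|\hat c-V_YW\|_2\ll MY^{-1/3}\quad\mbox{and}\quad
\|W-\Lambda_Y\hat c\|_2\ll MY^{-1/3}.$$
\end{lemma}

\begin{proof}
The eigenvalue of $V_Y$ on $\chi$ is
$V_Y(\chi)=\sum_{j\le Y}\mu(j)\chi(j)/j$. Let $Z=p^{1/4}$. By the
P\'olya--Vinogradov inequality, stopping the series for $L(1,\chi)$
at $p^{3/4}/2$ causes an error $O(p^{-1/4}\log p)$. So for
non-principal~$\chi$,
$$L(1,\chi)V_Z(\chi)-1=\sum_{Z<n\le p/2}\frac{a_n\chi(n)}n
+O\left(p^{-1/4}(\log p)^2\right),$$
where $a_n$ is independent of $\chi$ and $|a_n|$ is at most the
number of divisors of~$n$. By orthogonality, the mean square of the
right side is $O(p^{-1/4+\varepsilon})$, and that of
$V_Z(\chi)-V_Y(\chi)$ is $O(1/Y)$. Using~\eqref{siegel}, we obtain
\begin{equation}\label{meansq}
\frac1{p-1}\sum_{\chi\ne\chi_0}
\left|\frac1{L(1,\chi)}-V_Y(\chi)\right|^2\ll p^{-1/5}+\frac1Y\ll\frac1Y.
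\end{equation}

Expand functions on $\F_p^*$ as $F=\sum_\chi F_\chi\chi$. Then
$\|F\|_2^2=(p-1)\sum_\chi|F_\chi|^2$, and $|W_\chi|\le2M/(p-1)$. For
$\chi\ne\chi_0$, the coefficient of $\chi$ in $\hat c-V_YW$ is
$$\left(\frac1{L(1,\chi)}-V_Y(\chi)\right)W_\chi
+\frac{(W_1)_\chi}{L(1,\chi)},$$
while that of $\chi_0$ is $O(Mp^{-1}\log p)$. So \eqref{basic},
\eqref{siegel} and~\eqref{meansq} give
$$\|\hat c-V_YW\|_2\ll MY^{-1/2}+p^{-1/2+\varepsilon}\ll MY^{-1/2}.$$

The operator $\Lambda_Y$ has norm at most $1+\log Y$, so
$\|\Lambda_Y\hat c-\Lambda_YV_YW\|_2\ll MY^{-1/3}$. Finally,
$$\Lambda_YV_YW(x)-W(x)=\sum_{Y<n\le Y^2}\frac{a_n'}nW(nx),$$
with $|a_n'|$ again at most the number of divisors of~$n$. These $n$
are distinct modulo~$p$. By Young's inequality on $\F_p^*$, the norm
of the right side is at most
$\|W\|_1(\sum_n|a_n'/n|^2)^{1/2}\ll MY^{-1/3}$.
\end{proof}

Now choose the parameters
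$$\xi_0=(\log p)^{-1/20},\quad
\xi=\min\left\{\xi_0,\tfrac12\|c\|_{L^2}\right\},\quad
Y=\xi^{-6},\quad\Lcal=1+\log Y.$$
Lemma~\ref{notsparse} ensures that $Y\le p^{1/5}$, and the choice of
$\kappa_0$ gives
\begin{equation}\label{Mxi}
M=\xi_0^{-\beta/4}\le\xi^{-\beta/4}.
\end{equation}
Writing $\phi=W^\vee$, Lemma~\ref{trunc} becomes
\begin{align}
\Big\|c-\sum_{j\le Y}\frac{\mu(j)}j\phi(\cdot/j)\Big\|_{L^2}
&\ll M\xi^2,\label{cfromphi}\\
\Big\|\phi-\sum_{i\le Y}\frac1i\,c(\cdot/i)\Big\|_{L^2}
&\ll M\xi^2.\label{phifromc}
\end{align}

\subsection{A small difference}
Lemma~\ref{correl} is useful only when $z$ is small in mean square.
If $c$ is not already small, we pass to one of the differences
$\Delta_bc(a)=c(a+b)-c(a)$.

\begin{lemma}\label{shift}
Suppose $\|c\|_{L^2}>2\xi_0$, so that $\xi=\xi_0$. Then there is a
$b\in\F_p$ such that $\|\Delta_bc\|_{L^2}\ge\xi$, while
$\|\Delta_{b/n}c\|_{L^2}\le2\xi$ for all integers $n$ with
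$1\le n\le Y^2$.
\end{lemma}

\begin{proof}
We have $\|V_YW\|_1\le2M\Lcal\le\xi^{-1}$. Let $F$ be the restriction
of $V_YW$ to the set where its modulus is at least~$\xi^4$. This set
has at most $\xi^{-5}$ elements, and $\|V_YW-F\|_2^2\le\xi^3$. With
\eqref{cfromphi}, it follows that $\|c-F^\vee\|_{L^2}\le\xi/4$.

Let $q$ be the least common multiple of the positive integers up
to~$Y^2$, and put $H=\lceil20q\xi^{-2}\rceil$. Chebyshev's estimate
gives $\log H\ll\xi^{-12}$, so
$$\xi^{-5}\log H\ll(\log p)^{17/20}.$$
By the box principle there is an $a_0\in\F_p^*$ such that
$\dist(a_0x/p,\Z)\le1/H$ for every $x$ in the support of~$F$. Put
$\varrho(i)=\|\Delta_{ia_0}c\|_{L^2}$. For $1\le i\le q$,
$$\varrho(i)\le2\|c-F^\vee\|_{L^2}+\frac{2\pi i}H\|F\|_1
\le\frac\xi2+\frac{\pi\xi}{10}<\xi.$$

Since $c$ has mean zero, the average of $\varrho(i)^2$ over
$1\le i\le p$ is $2\|c\|_{L^2}^2$. So there is a least $i_0\ge1$
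with $\varrho(i_0)>2\xi$, and $i_0>q$. Let $i_1$ be the largest
multiple of $q$ less than $i_0$, and take $b=i_1a_0$. The function
$\varrho$ is subadditive, so
$\varrho(i_1)\ge\varrho(i_0)-\varrho(i_0-i_1)>\xi$. For $n\le Y^2$,
the number $i_1/n$ is a positive integer less than $i_0$, and hence
$\|\Delta_{b/n}c\|_{L^2}=\varrho(i_1/n)\le2\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{nospike}}
For $1\le n\le Y^2$, define an operator $D_n$ as follows. If
$\|c\|_{L^2}>2\xi_0$, let $D_n=\Delta_{b/n}$ with $b$ as in
Lemma~\ref{shift}. Otherwise $\|c\|_{L^2}=2\xi$, and we let $D_n$ be
the identity. In both cases $D_nc$ is integer valued, $D_n$ has norm
at most~$2$, and
$$\|D_1c\|_{L^2}\ge\xi,\qquad\|D_nc\|_{L^2}\le2\xi.$$
Moreover $D_j[z(\cdot/i)]=(D_{ij}z)(\cdot/i)$ for any function $z$
and any $i,j\le Y$.

Fix $j\le Y$ and put $\psi=D_j\phi$. Applying $D_j$
in~\eqref{phifromc} gives
\begin{equation}\label{psi}
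\Big\|\psi-\sum_{i\le Y}\frac1i(D_{ij}c)(\cdot/i)\Big\|_{L^2}\ll M\xi^2,
\end{equation}
so $\|\psi\|_{L^2}\ll\Lcal\xi$. Also $\psi=F^\vee$ for a function $F$
with $|F|\le2|W|$. Take the inner product with $\psi$ in~\eqref{psi},
and use Lemma~\ref{correl} on each term of the sum. This yields
$$\|\psi\|_{L^2}^2\ll\Lcal M^2(\Lcal\xi)^{1/2+\beta}\xi^{3/2}+\Lcal M\xi^3
\ll\Lcal^2M^2\xi^{2+\beta}.$$
Thus $\|D_j\phi\|_{L^2}\ll\Lcal M\xi^{1+\beta/2}$ for every $j\le Y$.
Now apply $D_1$ in~\eqref{cfromphi}. By~\eqref{Mxi},
$$\xi\le\|D_1c\|_{L^2}\ll\Lcal^2M\xi^{1+\beta/2}+M\xi^2
\ll\Lcal^2\xi^{1+\beta/4}.$$
But $\Lcal=1+6\log(1/\xi)$, and $\xi\le(\log p)^{-1/20}$ tends to
zero, so this is impossible for large~$p$. Theorem~\ref{nospike} is
proved, and with it Theorems~\ref{main} and~\ref{nopower}.\hfill\qed

\end{document}
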